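\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ut}{{\underline{\tau}}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Hc}{\mathcal{H}}

\title{\bf An elementary proof of quenched correlation decay for random splittings of 3D flows of ABC type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}\quad Jiang and Zhang proved quenched exponential decay of correlations for the random splittings of a class of flows on $\T^3$ that contains the ABC flow. We give a short, self-contained proof of their theorem. Using Fourier series and integration by parts, we show that a single step of the two-point Markov chain strictly contracts the unweighted $L^2$ norm of functions with mean zero in the first point. Correlation decay follows directly. The argument needs weaker hypotheses than the original one and gives the dependence of the rate on the mean switching time. Positivity of the top Lyapunov exponent, exponential mixing of passive scalars and ideal dynamo action are recovered as consequences.

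\tableofcontents

\section{Introduction}

\quad Chaotic behavior of a steady incompressible flow is easy to observe numerically and hard to prove. The problem becomes more accessible if the pieces of the velocity field act one at a time, for random durations. Let
\[
\dot x=X_1(x)+X_2(x)+X_3(x),\qquad x\in\T^3=\R^3/(2\pi\Z)^3,
\]
and write $\varphi^{(i)}_t$ for the flow of $X_i$. Given independent exponential random variables $\ut=(\tau_1,\tau_2,\dots)$ of mean $h>0$, the \textbf{random splitting} of Agazzi, Mattingly and Melikechi \cite{AMM} is the sequence of maps
\begin{equation}\label{splitting}
\Phi^0_\ut=I,\qquad
\Phi^m_\ut=\varphi^{(3)}_{\tau_{3m}}\circ\varphi^{(2)}_{\tau_{3m-1}}\circ\varphi^{(1)}_{\tau_{3m-2}}\circ\Phi^{m-1}_\ut .
\end{equation}
The leading example is the Arnold--Beltrami--Childress (ABC) flow, split into the three shears
\[
A(\sin x_3,\cos x_3,0),\qquad B(0,\sin x_1,\cos x_1),\qquad C(\cos x_2,0,\sin x_2),\qquad ABC\neq0 .
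\]
Jiang and Zhang \cite{JZ} considered this example with the sines replaced by nondegenerate analytic profiles. Their main theorem says that, for every $h>0$, the correlations of $\Phi^m_\ut$ decay exponentially for almost every $\ut$. The purpose of this paper is to give a simple proof of that theorem (Theorem \ref{decay} below).

The proof rests on three observations about a function $F(x,y)$ of two points whose $L^2$ norm is almost preserved by one step of the chain.
\begin{itemize}
\item[(i)] By an energy identity, $F$ is almost invariant under each shear, acting on $x$ and $y$ simultaneously.
\item[(ii)] Almost invariance under a shear forces a directional derivative of $F$ \emph{in $x$ alone} to be small in $H^{-1}$. The direction is the derivative of the shear across its layers. The second point plays no further role after this step.
\item[(iii)] These directions, together with their pull-backs by a single shear, span $\R^3$ at every point.
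\end{itemize}
Thus $\nabla_xF$ is small in $H^{-1}$, which means that $F$ is close in $L^2$ to its average over $x$. This is a spectral gap for the two-point chain (Theorem \ref{gap}).

\textbf{Relation to existing results}. The only earlier proof of Theorem \ref{decay} that we know is the one in \cite{JZ}. It follows the scheme of Bedrossian, Blumenthal and Punshon-Smith \cite{BBP} and of Blumenthal, Coti Zelati and Gvalani \cite{BCZG}; see \cite{Co,CZNF,LS} for other models treated by Harris' theorem. In \cite{JZ}, controllability and Lie bracket conditions are verified for the one-point, projective and two-point chains, and invariant submanifolds of the last of these are identified and removed. A Furstenberg-type criterion gives a positive Lyapunov exponent, spectral perturbation theory turns it into a drift function, and Harris' theorem is applied. None of these steps is used here. The one ingredient we keep is the second moment computation on Fourier modes that passes from two-point estimates to quenched ones. It is due to Dolgopyat, Kaloshin and Koralov \cite{DKK}; see also \cite{BBP}.

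Analytic proofs of mixing are known for other random flows. Closest in spirit is the work of Navarro-Fern\'andez and Seis \cite{NFS}, who prove hypocoercive estimates for the two-point equation of a randomly translated cellular flow. Luo, Tang and Zhao \cite{LTZ} treat transport noise in Fourier space. Blumenthal and Cooperman \cite{BC} give a self-contained proof for planar shears with random phases and large amplitude. The model \eqref{splitting} has no random translations or phases, and no large parameter. General results on decay and spectral gaps in Sobolev spaces appear in \cite{BFP,DD,DDZ}. They take expansion on average, or a related property of the derivative cocycle, as a hypothesis.

Several devices below are classical. Obtaining a spectral gap from the absence of functions that are almost invariant under transverse shears goes back, for linear shears, to Margulis \cite{Ma} and Gabber and Galil \cite{GG}. The direction in (ii) is the first commutator familiar from hypocoercivity \cite{V}, and the arctangent multiplier in Lemma \ref{shear} is a positive commutator argument of the kind found in \cite{Ka}. Spanning the tangent space by pulled-back vector fields is the idea behind the orbit theorem \cite{Su}. No result from these works is needed. To our knowledge, their combination into a one-step $L^2$ contraction for the two-point chain is new.

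The paper has the following structure. Section \ref{results} states the results. Section \ref{sec-gap} proves the spectral gap. Section \ref{sec-decay} deduces quenched correlation decay and the mixing of passive scalars; the proof of the main theorem is complete at the end of Section \ref{sec-main}. Section \ref{sec-lyap} treats the Lyapunov exponent and the ideal dynamo.

\section{Results and discussions}\label{results}

\quad The vector fields considered in \cite{JZ} are
\begin{gather*}
X_1(x)=(f_1(x_3),f_1'(x_3),0),\qquad X_2(x)=(0,f_2(x_1),f_2'(x_1)),\\
X_3(x)=(f_3'(x_2),0,f_3(x_2)).
\end{gather*}
With indices read modulo $3$ and $\be_1,\be_2,\be_3$ the standard basis, they take the cyclically symmetric form $X_i=f_i(x_{i-1})\be_i+f_i'(x_{i-1})\be_{i+1}$. Their flows $\varphi^{(i)}_t(x)=x+tX_i(x)$ preserve volume. Let $\mathbb S^1=\R/2\pi\Z$. Our standing assumption is:
\begin{itemize}
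\item[(H)] for $i=1,2,3$, the function $f_i\in C^3(\mathbb S^1,\R)$ is non-constant, and $f_i$ and $f_i'$ have no common zero.
\end{itemize}
In \cite{JZ} it is assumed in addition that $f_i$ is analytic and that $f_i'$ and $f_i''$ have no common zero. Nonzero multiples of $\sin$ satisfy (H), so everything below applies to the ABC flow with $ABC\neq0$.

All tori carry normalized Lebesgue measure. On $\T^3$ we put $e_k(x)=e^{\mathrm ik\cdot x}$ and $\|g\|_{H^s}^2=\sum_{k}(1+|k|^2)^s|\hat g(k)|^2$. The symbols $\|F\|$ and $\langle F,G\rangle$, for functions of two points, refer to $L^2(\T^3\times\T^3)$. The transition operator of the \textbf{two-point Markov chain} is
\[
P^{(2)}F(x,y)=\E\,F\big(\Phi^1_\ut(x),\Phi^1_\ut(y)\big).
\]
Because $\Phi^1_\ut$ preserves volume, $P^{(2)}$ is bounded on $L^2$ and maps the closed subspace
\[
\Hc=\Big\{F\in L^2(\T^3\times\T^3):\ \int_{\T^3}F(x,y)\,dx=0\ \text{ for a.e. }y\Big\}
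\]
into itself.

\begin{thm}[\textbf{Spectral gap for the two-point chain}]\label{gap}
There is a constant $c>0$, depending only on $f_1,f_2,f_3$, such that for every $h>0$,
\[
\|P^{(2)}F\|\le e^{-\sigma}\|F\|\quad\text{for all }F\in\Hc,\qquad\text{where }\ \sigma=c\min\{h,1\}^2 .
\]
\end{thm}

The next statement contains the main theorem of \cite{JZ}.

\begin{thm}[\textbf{Quenched correlation decay}]\label{decay}
Let $h,q,s>0$, and put
\[
\alpha=\frac{s\,\sigma}{4(s+3)\max\{q,1\}} .
\]
There is a random variable $\xi\ge1$ with $\E\,\xi^q<\infty$ such that, almost surely,
\[
\left|\int_{\T^3}f(x)\,g\big(\Phi^m_\ut(x)\big)\,dx\right|\le\xi(\ut)\,e^{-\alpha m}\|f\|_{H^s}\|g\|_{H^s}
\]
for all $m\ge0$ and all mean-zero $f,g\in H^s(\T^3)$.
\end{thm}

The map $\Phi^m_\ut$ is the time-$3m$ flow map of the incompressible velocity field
\[
u_\ut(t,x)=\tau_nX_n(x)\qquad\text{for }n-1<t\le n,\quad n=1,2,\dots,
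\]
where the index of $X_n$ is again read modulo $3$. We also recover the following three results of \cite{JZ}, now under (H).

\begin{cor}[\textbf{Exponential mixing}]\label{mixing}
For each $s>0$ there are $\beta>0$ and an almost surely finite random variable $\tilde\xi$ such that every solution of $\partial_tf+u_\ut\cdot\nabla f=0$ with mean-zero datum $f(0)\in H^s$ satisfies
\[
\|f(t)\|_{H^{-s}}\le\tilde\xi(\ut)\,e^{-\beta t}\|f(0)\|_{H^s},\qquad t\ge0 .
\]
\end{cor}

\begin{thm}[\textbf{Positivity of the top Lyapunov exponent}]\label{lyap}
There is a constant $\lambda_1\ge\sigma/3$ such that $\frac1m\log\|D\Phi^m_\ut(x)\|\to\lambda_1$ for almost every $(\ut,x)$.
\end{thm}

\begin{cor}[\textbf{Ideal dynamo}]\label{dynamo}
Almost surely, the equation $\partial_tB+(u_\ut\cdot\nabla)B=(B\cdot\nabla)u_\ut$ has a divergence-free solution with constant initial datum such that
\[
\limsup_{t\to\infty}\frac1t\log\|B(t)\|_{L^2}\ge\frac{\lambda_1}3>0 .
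\]
\end{cor}

\begin{rem}
The diagonal and the other invariant submanifolds found in \cite{JZ} have measure zero, and an $L^2$ estimate does not require their removal. The pointwise geometric ergodicity statements that serve as intermediate steps in \cite{JZ} are neither used nor reproved here. Some nondegeneracy assumption is to be expected: for planar shears, Blumenthal and Zhang \cite{BZ} show that a common neutral fixed point can rule out exponential mixing.
\end{rem}

\section{Spectral gap for the two-point Markov chain}\label{sec-gap}

\quad In this section, constants $C$ may depend on $f_1,f_2,f_3$ but never on $h$.

\subsection{Preliminaries}

\quad The $i$-th shear acts on $L^2(\T^3\times\T^3)$ by the unitary group $U^{(i)}_t$ with generator $\tilde X_i$:
\[
U^{(i)}_tG(x,y)=G\big(\varphi^{(i)}_t(x),\varphi^{(i)}_t(y)\big),\qquad
\tilde X_i=X_i(x)\cdot\nabla_x+X_i(y)\cdot\nabla_y .
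\]
We measure regularity in the first point only. With $k$ dual to $x$ and $l$ dual to $y$, let
\[
\|G\|_{\pm1}^2=\sum_{k,l\in\Z^3}(1+|k|^2)^{\pm1}|\hat G(k,l)|^2 .
\]
Then $\|u\|_1^2=\|u\|^2+\|\nabla_xu\|^2$ and $\|G\|_{-1}=\sup\{|\langle G,u\rangle|:u\in C^1,\ \|u\|_1\le1\}$.

If $a=a(x)$ is a real $C^1$ function and $W=W(x)$ is a real $C^1$ vector field, then
\begin{equation}\label{basic}
\|aG\|_{-1}\le C_a\|G\|_{-1},\qquad
\|U^{(i)}_tG\|_{-1}\le C_t\|G\|_{-1},\qquad
\|W\cdot\nabla_xG\|_{-1}\le C_W\|G\|,
\end{equation}
for $G\in L^2$ in the first two bounds and $G\in C^1$ in the third. Indeed, the adjoint operators send $u$ to $au$, $U^{(i)}_{-t}u$ and $-\operatorname{div}_x(uW)$. By the product and chain rules, the first two are bounded for $\|\cdot\|_1$, and the third is bounded from $\|\cdot\|_1$ to $\|\cdot\|$.

Finally, let
\[
Y_i(x)=\partial_{x_{i-1}}X_i(x)=f_i'(x_{i-1})\,\be_i+f_i''(x_{i-1})\,\be_{i+1}.
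\]
Since the $(i-1)$-th component of $Y_i$ vanishes, we have
\begin{equation}\label{Dphi}
\big(D\varphi^{(i)}_t(x)\big)^{\pm1}v=v\pm t\,v_{i-1}Y_i(x),\qquad v\in\R^3 .
\end{equation}

\subsection{Proof of Theorem \ref{gap}}

\quad We need two lemmas. The first converts information on the joint motion of two points into information on the first point.

\begin{lem}\label{shear}
For $i=1,2,3$ and $G\in C^1(\T^3\times\T^3)$,
\[
\|Y_i\cdot\nabla_xG\|_{-1}^2\le C\,\|G\|\,\|\tilde X_iG\| .
\]
\end{lem}

\begin{proof}
By cyclic symmetry we may take $i=1$. Expand $G$ and a test function $u\in C^1$ in Fourier series in $(x_1,x_2)$ and $(y_1,y_2)$. Call the coefficients $G_{k,l}(x_3,y_3)$ and $u_{k,l}(x_3,y_3)$, where now $k,l\in\Z^2$. On the mode $(k,l)$, the operator $\tilde X_1$ is multiplication by $\mathrm i\phi$, where
\[
\phi=k_1f_1(x_3)+k_2f_1'(x_3)+l_1f_1(y_3)+l_2f_1'(y_3),
\]
and $Y_1\cdot\nabla_x$ is multiplication by $\mathrm i\phi'$, where $\phi'=\partial_{x_3}\phi$. The second point contributes only an additive constant to $\phi$, so $|\phi'|+|\phi''|\le C|k|$ uniformly in $l$ and $y_3$.

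For $\varepsilon>0$, the $x_3$-derivative of $\arctan(\phi/\varepsilon)$ is $\varepsilon\phi'/(\varepsilon^2+\phi^2)$. Hence, for $v\in C^1(\mathbb S^1)$,
\begin{equation}\label{arctan}
\int\frac{\varepsilon\,\phi'^2}{\varepsilon^2+\phi^2}\,|v|^2\,dx_3
=-\int\arctan\Big(\frac\phi\varepsilon\Big)\,\big(\phi'|v|^2\big)'\,dx_3
\le C\int\big(|k|^2|v|^2+|v'|^2\big)\,dx_3 .
\end{equation}
Here we used $|\arctan|\le\pi/2$, and $|k|\le|k|^2$ for $k\in\Z^2$. Parseval's identity, the Cauchy--Schwarz inequality and \eqref{arctan} with $v=u_{k,l}(\cdot,y_3)$ give
\begin{align*}
|\langle Y_1\cdot\nabla_xG,u\rangle|^2
&\le\bigg(\sum_{k,l}\int_{\T^2}\frac{\varepsilon^2+\phi^2}{\varepsilon}\,|G_{k,l}|^2\bigg)
\bigg(\sum_{k,l}\int_{\T^2}\frac{\varepsilon\,\phi'^2}{\varepsilon^2+\phi^2}\,|u_{k,l}|^2\bigg)\\
&\le C\big(\varepsilon\|G\|^2+\varepsilon^{-1}\|\tilde X_1G\|^2\big)\,\|\nabla_xu\|^2 .
\end{align*}
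Take the supremum over $\|u\|_1\le1$ and then the infimum over $\varepsilon>0$.
\end{proof}

The second lemma is the only place where the nondegeneracy in (H) enters. For $i,j\in\{1,2,3\}$ and $t\ge0$, let $W_{i,j,t}$ be the pull-back of $Y_j$ by $\varphi^{(i)}_t$, that is, the $C^1$ vector field
\[
W_{i,j,t}(x)=\big(D\varphi^{(i)}_t(x)\big)^{-1}\,Y_j\big(\varphi^{(i)}_t(x)\big).
\]

\begin{lem}\label{span}
There are finitely many fields $W_1,\dots,W_n$ among the $W_{i,j,t}$, and real functions $a_{p\nu}\in C^1(\T^3)$, such that $\be_p=\sum_{\nu=1}^na_{p\nu}W_\nu$ on $\T^3$ for $p=1,2,3$.
\end{lem}

\begin{proof}
The functions $f_j'$ and $f_j''$ are nonzero and orthogonal in $L^2(\mathbb S^1)$, hence linearly independent. So, as $x_{j-1}$ runs over the circle, the values of $Y_j$ span the plane generated by $\be_j$ and $\be_{j+1}$.

Fix $x$, and let $E\subset\R^3$ be the span of all the vectors $W_{i,j,t}(x)$. Taking $t=0$ shows that $E$ contains each $Y_i(x)$. By \eqref{Dphi}, it then contains $Y_j(x+tX_i(x))$ for all $i,j$ and $t\ge0$. By (H), the vector $X_2(x)=(0,f_2(x_1),f_2'(x_1))$ is nonzero. Thus the third or the second coordinate of $x+tX_2(x)$ runs over the whole circle. In the first case $E$ contains all values of $Y_1$, and in the second it contains all values of $Y_3$. In both cases $\be_1\in E$. By cyclic symmetry, $E=\R^3$.

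Spanning is an open condition and $\T^3$ is compact, so finitely many of the fields, say $W_1,\dots,W_n$, span $\R^3$ at every point. The matrix $M=\sum_\nu W_\nu W_\nu^{T}$ is then everywhere invertible, and we take $a_{p\nu}=W_\nu^TM^{-1}\be_p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{gap}}]
By density and homogeneity, it suffices to consider $F\in\Hc\cap C^1$ with $\|F\|=1$.

\medskip\noindent\emph{Step 1: the energy identity.}
By independence, $P^{(2)}=R_1R_2R_3$, where
\[
R_iG=\frac1h\int_0^\infty e^{-t/h}\,U^{(i)}_tG\,dt .
\]
The operator $R_i$ preserves $C^1$, because $D\varphi^{(i)}_t$ grows only linearly in $t$. Integration by parts in $t$ gives $R_iG-h\tilde X_iR_iG=G$. Put $G_4=F$ and $G_i=R_iG_{i+1}$ for $i=3,2,1$. Then
\[
G_1=P^{(2)}F,\qquad G_{i+1}=G_i-h\tilde X_iG_i .
\]
Since $\tilde X_i$ is divergence-free, $\operatorname{Re}\langle G_i,\tilde X_iG_i\rangle=0$, and so $\|G_{i+1}\|^2=\|G_i\|^2+h^2\|\tilde X_iG_i\|^2$. Summing over $i$, we may define $\delta\ge0$ by
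\begin{equation}\label{energy}
1-\|P^{(2)}F\|^2=h^2\sum_{i=1}^3\|\tilde X_iG_i\|^2=\min\{h,1\}^2\,\delta^2 .
\end{equation}
We must bound $\delta$ below by a positive constant, so we may assume $\delta\le1$. The identities above give
\[
\|G_i\|\le1,\qquad\|\tilde X_iG_i\|\le\delta,\qquad\|F-G_i\|\le3\delta\qquad(i=1,2,3).
\]
In particular, for $t\ge0$,
\begin{equation}\label{almost}
\|U^{(i)}_tF-F\|\le2\|F-G_i\|+t\|\tilde X_iG_i\|\le(6+t)\delta .
\end{equation}

\medskip\noindent\emph{Step 2: three directions.}
Write $F=G_j+(F-G_j)$. Apply Lemma \ref{shear} to the first term and the last bound of \eqref{basic} to the second. Since $\delta\le\sqrt\delta$, we get
\begin{equation}\label{three}
\|Y_j\cdot\nabla_xF\|_{-1}\le C\sqrt\delta\qquad(j=1,2,3).
\end{equation}

\medskip\noindent\emph{Step 3: all directions.}
Let $W=W_{i,j,t}$ be one of the finitely many fields of Lemma \ref{span}, and let $U=U^{(i)}_t$. The chain rule gives $W\cdot\nabla_x(UF)=U(Y_j\cdot\nabla_xF)$, so
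\[
W\cdot\nabla_xF=U(Y_j\cdot\nabla_xF)+W\cdot\nabla_x(F-UF).
\]
By \eqref{basic}, \eqref{almost} and \eqref{three}, we have $\|W\cdot\nabla_xF\|_{-1}\le C\sqrt\delta$. Lemma \ref{span} and the first bound of \eqref{basic} now yield $\|\partial_{x_p}F\|_{-1}\le C\sqrt\delta$ for $p=1,2,3$. Since $F\in\Hc$, we have $\hat F(0,l)=0$ for all $l$, and therefore
\[
\frac12\le\sum_{k,l\in\Z^3}\frac{|k|^2}{1+|k|^2}\,|\hat F(k,l)|^2=\sum_{p=1}^3\|\partial_{x_p}F\|_{-1}^2\le C\delta .
\]
Thus in all cases $\delta\ge\delta_0$, where $\delta_0\in(0,1]$ depends only on $f_1,f_2,f_3$. By \eqref{energy} and the inequality $1-z\le e^{-z}$, the theorem holds with $c=\delta_0^2/2$.
\end{proof}

\section{Quenched correlation decay}\label{sec-decay}

\subsection{Proof of Theorem \ref{decay}}\label{sec-main}

\quad We use the second moment computation of \cite{DKK,BBP}. A frequency cutoff that grows with $m$ handles all $s$ and $q$ at once.

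\begin{proof}[\textbf{Proof of Theorem \ref{decay}}]
We may assume $q\ge1$. For $k,l\in\Z^3\setminus\{0\}$, let
\[
c_m(k,l)=\int_{\T^3}e_k(x)\,e_l\big(\Phi^m_\ut(x)\big)\,dx .
\]
The function $F_l(x,y)=e_l(x-y)$ is a unit vector in $\Hc$. By the independence of the steps and Theorem \ref{gap},
\begin{equation}\label{second}
\E\,|c_m(k,l)|^2=\int_{\T^3\times\T^3}F_k\,\big(P^{(2)}\big)^mF_l\,dx\,dy\le e^{-\sigma m}.
\end{equation}

Let $Z_m$ be the supremum of $|\int f\,(g\circ\Phi^m_\ut)\,dx|$ over mean-zero $f,g$ in the unit ball of $H^s$. It is measurable because $H^s$ is separable, and $Z_m\le1$ because $\Phi^m_\ut$ preserves volume. Let $N\ge1$. Discarding the frequencies $|k|>N$ changes each of $f$ and $g$ by at most $N^{-s}$ in $L^2$. Applying the Cauchy--Schwarz inequality to the remaining frequencies, we find
\[
Z_m\le2N^{-s}+\bigg(\sum_{0<|k|,|l|\le N}|c_m(k,l)|^2\bigg)^{1/2}.
\]
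The sum has at most $(3N)^6$ terms, so \eqref{second} gives $\E Z_m\le2N^{-s}+27N^3e^{-\sigma m/2}$. Choose $N$ with $N^{s+3}=e^{\sigma m/2}$. Then
\[
\E Z_m^q\le\E Z_m\le29N^{-s}=29\,e^{-2q\alpha m}.
\]
The random variable $\xi=\max\{1,\sup_{m\ge0}e^{\alpha m}Z_m\}$ satisfies the required estimate by definition, and
\[
\E\,\xi^q\le1+\sum_{m\ge0}e^{q\alpha m}\,\E Z_m^q\le1+29\sum_{m\ge0}e^{-q\alpha m}<\infty .\qedhere
\]
\end{proof}

\subsection{Exponential mixing: Proof of Corollary \ref{mixing}}

\quad From now on, $L=\max_i\sup_x|Y_i(x)|$. By \eqref{Dphi}, $\|D\varphi^{(i)}_t(x)\|\le1+Lt$ for $t\ge0$.

\begin{proof}[\textbf{Proof of Corollary \ref{mixing}}]
The estimate for $s=1$ implies the estimate for $s>1$, so let $s\le1$. For $3m\le t<3m+3$, the time-$t$ flow map of $u_\ut$ has the form $\psi\circ\Phi^m_\ut$, where $\psi$ preserves volume and
\[
\sup_x\|D\psi(x)\|\le K_m:=\prod_{i=1}^3(1+L\tau_{3m+i}).
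\]
Composition with $\psi$ preserves the mean. It has norm at most $K_m$ on $L^2$ and on $H^1$, and hence on $H^s$ by interpolation. Since $\int f(t)\,g\,dx=\int f(0)\,(g\circ\psi\circ\Phi^m_\ut)\,dx$, Theorem \ref{decay} with $q=1$ gives
\[
\|f(t)\|_{H^{-s}}\le\xi K_me^{-\alpha m}\|f(0)\|_{H^s}.
\]
The sum $K=\sum_{m\ge0}K_me^{-\alpha m/2}$ has finite expectation, because $\E K_m=(1+Lh)^3$. The claim follows with $\beta=\alpha/6$ and $\tilde\xi=e^{\alpha/2}K\xi$.
\end{proof}

\section{Positivity of the top Lyapunov exponent}\label{sec-lyap}

\subsection{Proof of Theorem \ref{lyap}}

\quad It is a familiar principle that exponential mixing forces exponential stretching. Here it takes a simple form: if nearby points separated slowly, the two-point chain would stay near the diagonal for longer than Theorem \ref{gap} allows.

We use Kingman's theorem \cite{Ki} in the following version. If $\Theta$ is an ergodic measure-preserving map of a probability space, and $\Lambda_m\ge0$ are integrable functions with $\Lambda_{m+n}\le\Lambda_m+\Lambda_n\circ\Theta^m$, then $\Lambda_m/m$ converges to a constant almost everywhere and in $L^1$.

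\begin{proof}[\textbf{Proof of Theorem \ref{lyap}}]
\emph{Existence.} The skew product $\Theta(\ut,x)=((\tau_4,\tau_5,\dots),\Phi^1_\ut(x))$ preserves $\PP\otimes dx$. Let $Pg=\E\,g\circ\Phi^1_\ut$. Theorem \ref{gap}, applied to functions of $x$ alone, shows that $P^mg\to\int g\,dx$ in $L^2$. Let $A=a(\ut)f(x)$ and $B=b(\ut)g(x)$ have bounded factors, with $a$ depending only on $\tau_1,\dots,\tau_{3n}$. For $m\ge n$,
\[
\E\int A\,(B\circ\Theta^m)\,dx=\E b\cdot\E\Big[a\int f\,\big((P^{m-n}g)\circ\Phi^n_\ut\big)\,dx\Big].
\]
As $m\to\infty$, this tends to the product of the means of $A$ and $B$. Such functions span a dense subspace of $L^2(\PP\otimes dx)$, so $\Theta$ is mixing and hence ergodic.

The functions $\Lambda_m=\log\|D\Phi^m_\ut(x)\|$ are subadditive. They satisfy $0\le\Lambda_m\le L(\tau_1+\dots+\tau_{3m})$, where the lower bound holds because $\det D\Phi^m_\ut=1$. Kingman's theorem provides the constant limit $\lambda_1\ge0$.

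\medskip\noindent\emph{Lower bound.} Let $\lambda>\lambda_1$, and choose $n$ with $\E\int\Lambda_n\,dx<\lambda n$. By dominated convergence, there is $r\in(0,1)$ such that
\[
\ell(\ut,x)=\max_{d(z,x)\le r}\Lambda_n(\ut,z)\ge0
\]
also has mean less than $\lambda n$. Put $S_j=\sum_{i=0}^{j-1}\ell\circ\Theta^{in}$ and $r_j=re^{-2\lambda nj}$. By Markov's inequality, $S_j\le2\lambda nj$ on a set of pairs $(\ut,x)$ of measure at least $1/2$. For such a pair and $d(x,y)<r_j$, the mean value inequality and induction on $i$ give
\begin{equation}\label{close}
d\big(\Phi^{in}_\ut(x),\Phi^{in}_\ut(y)\big)\le e^{S_i}d(x,y)<r,\qquad0\le i\le j .
\end{equation}

For $0<\rho<1$, let $\chi_\rho$ be the indicator function of $\{d(x,y)<\rho\}$, and let $v_\rho=\rho^3/(6\pi^2)<1/4$ be the measure of a ball of radius $\rho$. Then $\chi_r-v_r$ belongs to $\Hc$ and has norm at most $1$. By \eqref{close} and Theorem \ref{gap},
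\[
\tfrac12v_{r_j}\le\big\langle\chi_{r_j},(P^{(2)})^{nj}\chi_r\big\rangle\le v_rv_{r_j}+e^{-\sigma nj}\,v_{r_j}^{1/2}.
\]
Hence $v_r^{1/2}e^{-3\lambda nj}=v_{r_j}^{1/2}\le4e^{-\sigma nj}$ for all $j\ge1$, which forces $\lambda\ge\sigma/3$. Letting $\lambda\downarrow\lambda_1$ finishes the proof.
\end{proof}

\subsection{Ideal dynamo: Proof of Corollary \ref{dynamo}}

\begin{proof}[\textbf{Proof of Corollary \ref{dynamo}}]
Let $B_p$ be the solution with initial datum $\be_p$. It is the push-forward of $\be_p$ by a volume-preserving flow, so it is divergence-free and $B_p(3m,\Phi^m_\ut(x))=D\Phi^m_\ut(x)\be_p$. By Jensen's inequality,
\[
\sum_{p=1}^3\|B_p(3m)\|_{L^2}^2\ge\int_{\T^3}e^{2\Lambda_m}\,dx\ge\exp\Big(2\int_{\T^3}\Lambda_m\,dx\Big).
\]
Theorem \ref{lyap} and Fatou's lemma give $\liminf_m\frac1m\int\Lambda_m\,dx\ge\lambda_1$ almost surely. So, almost surely, at least one $p$ satisfies $\limsup_m\frac1{3m}\log\|B_p(3m)\|_{L^2}\ge\lambda_1/3$.
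\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} A. Agazzi, J. C. Mattingly and O. Melikechi, Random splitting of fluid models: unique ergodicity and convergence, \emph{Comm. Math. Phys.} 401 (2023), 497--549.

\bibitem{BBP} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Almost-sure exponential mixing of passive scalars by the stochastic Navier--Stokes equations, \emph{Ann. Probab.} 50 (2022), 241--303.

\bibitem{BFP} J. Bedrossian, P. Flynn and S. Punshon-Smith, Negative regularity mixing for random volume preserving diffeomorphisms, arXiv:2410.19251.

\bibitem{BC} A. Blumenthal and W. Cooperman, Sparse power spectrum for passive scalars under Pierrehumbert flow, arXiv:2610.31241.

\bibitem{BCZG} A. Blumenthal, M. Coti Zelati and R. S. Gvalani, Exponential mixing for random dynamical systems and an example of Pierrehumbert, \emph{Ann. Probab.} 51 (2023), 1559--1601.

\bibitem{BZ} A. Blumenthal and W. Zhang, Mixing and Lyapunov exponents for alternating shear flows, arXiv:2612.40362.

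\bibitem{Co} W. Cooperman, Exponential mixing by shear flows, arXiv:2206.14239.

\bibitem{CZNF} M. Coti Zelati and V. Navarro-Fern\'andez, Three-dimensional exponential mixing and ideal kinematic dynamo with randomized ABC flows, arXiv:2407.18028.

\bibitem{DD} J. DeWitt and D. Dolgopyat, Conservative coexpanding on average diffeomorphisms, arXiv:2503.06855.

\bibitem{DDZ} J. DeWitt, D. Dolgopyat and Z. Zhang, Ergodicity of (co)expanding on average random dynamical systems, arXiv:2605.21199.

\bibitem{DKK} D. Dolgopyat, V. Kaloshin and L. Koralov, Sample path properties of the stochastic flows, \emph{Ann. Probab.} 32 (2004), 1--27.

\bibitem{GG} O. Gabber and Z. Galil, Explicit constructions of linear-sized superconcentrators, \emph{J. Comput. System Sci.} 22 (1981), 407--420.

\bibitem{JZ} N. Jiang and W. Zhang, Quenched correlation decay for random splittings of some prototypical 3D flows including the ABC flow, arXiv:2504.14564.

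\bibitem{Ka} T. Kato, Smooth operators and commutators, \emph{Studia Math.} 31 (1968), 535--546.

\bibitem{Ki} J. F. C. Kingman, The ergodic theory of subadditive stochastic processes, \emph{J. Roy. Statist. Soc. Ser. B} 30 (1968), 499--510.

\bibitem{LS} Z. Liu and Y. Shi, Quantitative exponential mixing for the randomized Chirikov standard map, arXiv:2605.20702.

\bibitem{LTZ} D. Luo, B. Tang and G. Zhao, An elementary approach to mixing and dissipation enhancement by transport noise, arXiv:2402.07484.

\bibitem{Ma} G. A. Margulis, Explicit constructions of concentrators, \emph{Problemy Peredachi Informatsii} 9 (1973), no.~4, 71--80.

\bibitem{NFS} V. Navarro-Fern\'andez and C. Seis, Exponential mixing by random cellular flows, arXiv:2502.17273.

\bibitem{Su} H. J. Sussmann, Orbits of families of vector fields and integrability of distributions, \emph{Trans. Amer. Math. Soc.} 180 (1973), 171--188.

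\bibitem{V} C. Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\end{thebibliography}

\end{document}
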